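\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\Q}{\mathscr{Q}}
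\newcommand{\V}{\mathscr{V}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\biHH}{\mathrm{biHH}_\infty}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\uTHH}{\mathrm{uTHH}}
\newcommand{\Kcyc}{K^{\mathrm{cyc}}}
\newcommand{\Mod}{\mathscr{M}\mathrm{od}}
\newcommand{\Span}{\mathscr{S}\mathrm{pan}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\shadow}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Arr}{Arr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
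\DeclareMathOperator*{\colim}{colim}

\title{Universal Shadows are Shifts, up to Nil $K$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shadows axiomatize the cyclic invariance of Hochschild homology. Hess and Rasekh showed that they all factor through a universal shadow, which they computed for small $2$-categories such as the free adjunction.

In this paper we describe the universal shadow for spans and for bimodules. In both cases it is the localization of the $\infty$-category of endomorphisms at one elementary move, so that being a homotopy coherent shadow is a property. For spans, it takes values in the category of shifts of finite type. For bimodules over stable $\infty$-categories, we compute all of its mapping spaces with smooth and proper source. Each is a principal bundle over a moduli space of twisted endomorphisms modulo nilpotent ones, and the structure group is Nil $K$-theory. In particular, the relative algebraic $K$-theory of a connective split square-zero extension is a space of natural operations on shadows.

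As applications, we prove the converse of Morita invariance, and we determine the homotopy type of Wagoner's space of strong shift equivalences over an arbitrary ring $R$. Its homotopy groups in degrees $n\geq 2$ are the groups $NK_{n+1}(R)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{From shadows to the universal shadow}
A \emph{shadow} on a bicategory assigns an object $\shadow{M}$ to each endomorphism $1$-cell $M$, together with coherent isomorphisms $\shadow{P\odot Q}\cong\shadow{Q\odot P}$. Ponto introduced shadows in order to take traces in fixed point theory \cite{ponto,ps}. The basic examples are the fixed points of a span and the (topological) Hochschild homology of a bimodule \cite{cp}.

Hess and Rasekh proved that every shadow factors through the Hochschild homology of the bicategory itself \cite{hr}. Accordingly, they defined a shadow on an $(\infty,2)$-category $\B$ to be a functor out of the $\infty$-category $\biHH(\B)$ constructed by Berman \cite{berman}. This $\infty$-category records exactly what follows from cyclic invariance. Two $1$-cells are equivalent in it if no shadow distinguishes them, and its mapping spaces are the spaces of natural operations on shadows.

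It is also hard to compute. Hess and Rasekh, and independently Ayala and Francis \cite{af}, treat the free adjunction, which explains why shadows are Morita invariant. This leaves open the examples for which the theory was made. What is the universal shadow of spans, or of bimodules, and how far is it from Hochschild homology? Berman raises a form of the last question in the introduction to \cite{berman}. These questions are the subject of this paper.

\subsection{Coherence as a property}
Spans and bimodules are the $1$-cells of double $\infty$-categories $\bD$. There is therefore an $\infty$-category $\End(\bD)$ of pairs $(X,M)$, where $M$ is an endomorphism of $X$. For a ring map $A\to B$ and an $(A,B)$-bimodule $P$, we call the map of pairs
\[(A,P)\longrightarrow (B,B\otimes_AP)\]
an \emph{amalgamation}, and likewise with left and right exchanged (Definition \ref{def:amalg}). For spans of finite sets, amalgamations are the graph moves of the same name in symbolic dynamics.

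\begin{restate}{Theorem \ref{thm:loc}}
Let $\bD$ be an equipment with collages or with tabulators, such as that of enriched bimodules or that of spans, and let $\B$ be its $(\infty,2)$-category of $1$-cells. Then
\[\biHH(\B)\simeq\End(\bD)[\text{amalgamations}^{-1}].\]
\end{restate}

Thus a functor of pairs that inverts amalgamations is a coherent shadow in a unique way. The idea that cyclic invariance can be a property is due to Nikolaus \cite{nikolaus} and Harpaz--Nikolaus--Saunier \cite{hns}, building on Kaledin \cite{kaledin}. Their trace-like functors, defined for stable $\infty$-categories, are required to invert a special class of amalgamations.

\subsection{From spans to symbolic dynamics}
An endomorphism span in $\C$ is a graph $G$ in $\C$. Its bi-infinite paths form a pro-object $\Sh(G)$ with an automorphism, the \emph{shift} of $G$.

\begin{restate}{Theorem \ref{thm:spans}}
For any $\infty$-category $\C$ with finite limits, the shift induces a fully faithful functor
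\[\biHH\big(\Span(\C)\big)\longrightarrow\Fun\big(B\bZ,\Pro(\C)\big).\]
For finite sets, its image is the category of shifts of finite type and continuous equivariant maps.
\end{restate}

Williams found generators for the isomorphisms between shifts of finite type \cite{williams}, and Wagoner found the relations \cite{wagtriangle}; see also \cite{epperlein,jeandel}. Theorem \ref{thm:spans} is a counterpart of their results that covers all morphisms, all higher coherences, and any $\C$.

\subsection{From bimodules to algebraic $K$-theory}
Let $M$ be a bimodule over a stable $\infty$-category $\C$, linear over a commutative ring spectrum $k$. Every twisted endomorphism $f\colon x\to Mx$ has a trace $\shadow{U_k}\to\shadow{M}$, where $U_k$ is the unit bimodule of $k$. Let $\cL$ be the stable $\infty$-category of twisted endomorphisms, $\N$ the subcategory of nilpotent ones, and $\Q=\cL/\N$. Let $\Kcyc(\C,M)$ and $\Nil(\C,M)$ be the complements of $K(\C)$ in $K(\cL)$ and in $K(\N)$. The following is our main result.

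\begin{restate}{Theorem \ref{thm:main}}
There is a natural cartesian square of spaces
\[\begin{tikzcd}
\Map_{\biHH(\Mod_k)}\big(\shadow{U_k},\shadow{M}\big)\ar[r]\ar[d]&\Omega^\infty\Kcyc(\C,M)\ar[d]\\
\Q^\simeq\ar[r]&\Omega^\infty K(\Q),
\end{tikzcd}\]
whose vertical maps are principal $\Omega^\infty\Nil(\C,M)$-bundles. A square of the same form computes the maps out of $\shadow{L}$ for any compact bimodule $L$ over a smooth and proper category.
\end{restate}

The mapping space on the upper left is defined by cyclic invariance alone, with no group completion and no additivity condition. Nevertheless it contains higher $K$-theory.

\begin{restate}{Corollary \ref{cor:sqz}}
For a connective $k$-algebra $R$ and a connective bimodule $N$,
\[\Map_{\biHH(\Mod_k)}\big(\shadow{U_k},\shadow{\Sigma N}\big)\simeq\Omega^\infty\fib\big(K(R\oplus N)\to K(R)\big).\]
\end{restate}

We first identify the mapping space with the unstable topological Hochschild homology $\uTHH(\C,M)$ of \cite{nikolaus,hns}. Given Theorem \ref{thm:loc}, this step is close to the universal property of $\uTHH$ proved in \cite{hns}. The main work is then to compute $\uTHH$. By \cite{dm,hns}, both $\uTHH$ and $K(\cL)$ have $\THH$ as their linear approximation. Theorem \ref{thm:main} gives the exact relation between them before linearization.

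\subsection{Morita equivalence and strong shift equivalence}
Shadows are Morita invariant \cite{cp,hr}. Our first application is the converse.

\begin{restate}{Theorem \ref{thm:morita}}
Two $k$-linear $\infty$-categories are Morita equivalent if and only if every shadow takes equivalent values on their unit bimodules.
\end{restate}

The second application concerns Wagoner's space $RS(R)$. Its vertices are the square matrices over a ring $R$, and its edges join $PQ$ to $QP$. Each matrix $A$ has a dimension module $G_A$ over $R[t^{\pm1}]$, and these modules form a groupoid $SE(R)$. Wagoner proved that $RS(R)\simeq SE(R)$ for principal ideal domains \cite{waghigher}. Boyle and Schmieding described $\pi_0RS(R)$ for all rings in terms of $NK_1(R)$ \cite{bs}. We determine the whole homotopy type, which recovers both results.

\begin{restate}{Theorem \ref{thm:wagoner}}
For every ring $R$ there is a fiber sequence
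\[RS(R)\longrightarrow SE(R)\longrightarrow\Omega^\infty\Sigma\Nil(R).\]
In particular $\pi_n(RS(R),A)\cong NK_{n+1}(R)$ for every matrix $A$ and every $n\geq2$.
\end{restate}

\subsection{Future directions}
Two questions remain.
\begin{enumerate}
\item \textbf{General sources:} Theorem \ref{thm:loc} describes all of $\biHH(\Mod_k)$, but our formula for its mapping spaces requires a smooth and proper source. We do not know a closed formula in general.
\item \textbf{The circle action:} We do not identify the circle action in the square of Theorem \ref{thm:main}. Doing so should relate it to the cyclotomic trace.
\end{enumerate}

\subsection{Notation}
We write $\C^\simeq$ for the core of $\C$, $\Arr(\C)$ for its arrow category, and $|-|$ for the colimit of a simplicial object. Mapping spaces and mapping spectra are denoted $\Map$ and $\map$. The symbol $K$ means connective $K$-theory. Colimits of large $\infty$-categories are formed in a larger universe.

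\subsection{Background}
We use the language of \cite{htt}. From $K$-theory we need the additivity theorem \cite{waldhausen} and the localization theorem, which says that $K(\N)\to K(\cL)\to K(\cL/\N)$ is a fiber sequence of spectra for every thick subcategory $\N$ of a stable $\infty$-category $\cL$; see \cite{hls}. We also use that
\begin{equation}\label{eq:verdier}
\Map_{\cL/\N}(a,b)\simeq\colim_{a'\to a}\Map_\cL(a',b),
\end{equation}
a filtered colimit over the maps with cofiber in $\N$. This holds for any stable subcategory $\N$, thick or not, by the dual of \cite[Theorem I.3.3]{ns}.

\section{Shadows of Double $\infty$-Categories}

In this section we recall the definition of a coherent shadow. We then show that shadows on an equipment are automatically functorial in its arrows.

A \emph{double $\infty$-category} is a simplicial $\infty$-category $\bD$ satisfying the Segal condition. Its \emph{objects} and \emph{arrows} are those of $\bD_0$. An object of $\bD_1$ over $(X,Y)$ is a \emph{$1$-cell} $M\colon X\nrightarrow Y$. We write $M\odot N$ for composition in diagrammatic order and $U_X$ for the unit.

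Freely adjoining an arrow $n\to0$ to $[n]$ gives a cosimplicial category. Evaluating $\bD$ on it gives the \emph{cyclic nerve} $N_\bullet\bD$, with $N_n\bD\simeq\bD_{n+1}\times_{\bD_0^2}\bD_0$ \cite{amr}. An object of $N_n\bD$ is a cycle $(M_0,\dots,M_n)$ of $1$-cells $M_i\colon X_i\nrightarrow X_{i+1}$, with indices modulo $n+1$. The degeneracy $s_0$ inserts a unit in front, and the $i$th vertex is
\[v_i(M_0,\dots,M_n)=(X_i,\ M_i\odot M_{i+1}\odot\dots\odot M_{i-1}).\]
We set $\End(\bD)=N_0\bD$ and call its objects \emph{pairs}.

For a set $S$ of objects, the pullbacks $\bD_n\times_{\bD_0^{n+1}}S^{n+1}$ form an $(\infty,2)$-category $\B_S$ with object set $S$. When $S$ consists of all objects we write $\B$.

\begin{defn}[{\cite[Section 5]{hr}}]
The \emph{Hochschild homology} of $\B_S$ is the $\infty$-category $\biHH(\B_S)=|N_\bullet\B_S|$. A \emph{shadow} is a functor out of it. We write $\shadow{M}$ for the image of an endomorphism $M$ in $\biHH(\B_S)$.
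\end{defn}

\begin{rmk}\label{rmk:ponto}
The $1$-simplices give equivalences $\theta\colon\shadow{P\odot Q}\simeq\shadow{Q\odot P}$. Ponto's axioms also force $\theta^2$ to be the identity. In $\biHH(\B)$, the composite $\theta^2$ is instead the natural automorphism $\sigma$ given by the circle action, which can have infinite order; see the case of $B\mathbb N$ in \cite[Appendix C]{hr}. We do not require shadows to kill $\sigma$. Dividing the morphism sets of the homotopy category by $\sigma$ changes neither the isomorphism classes nor the maps out of $\shadow{U_X}$, on which $\sigma$ is the identity. Our results about these therefore hold under either convention.
\end{rmk}

\begin{defn}
A double $\infty$-category $\bD$ is an \emph{equipment} if the following hold.
\begin{enumerate}
\item[(E1)] The functor $\bD_1\to\bD_0^2$ is a cartesian and a cocartesian fibration. We denote transport by $(f,g)^*$ and $(f,g)_!$.
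\item[(E2)] If $\alpha$ lies over $(f,1)$ and $\beta$ over $(1,g)$, and both are cartesian or both are cocartesian, then so is $\alpha\odot\beta$.
\item[(E3)] If $\alpha$ lies over $(1,f)$ and $\beta$ over $(f,1)$, and one is cartesian and the other cocartesian, then $\alpha\odot\beta$ is invertible.
\end{enumerate}
It \emph{has collages} if $U\colon\bD_0\to\bD_1$ has a left adjoint with cartesian unit maps. It \emph{has tabulators} if $U$ has a right adjoint with cocartesian counit maps.
\end{defn}

Conditions (E2) and (E3) are standard consequences of (E1) \cite{shulman,ruit}. We list them because they are what we use, and because they are evident in the examples.

\begin{ex}\label{ex:span}
Spans in an $\infty$-category $\C$ with finite limits form a double $\infty$-category with $\bD_0=\C$ \cite{hauspans}. We denote its $(\infty,2)$-category by $\Span(\C)$. Cartesian transport is pullback, and cocartesian transport is composition with the legs. The pasting law for pullbacks gives (E2) and (E3). The tabulator of a span is its apex.
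\end{ex}

\begin{ex}\label{ex:mod}
Let $\V$ be presentably symmetric monoidal. The $\V$-enriched $\infty$-categories, functors and bimodules form a double $\infty$-category \cite{haubimod}, whose $(\infty,2)$-category is $\Mod_\V$. We take $M(a,b)$ to be contravariant in $a$. Transport is restriction and extension of scalars, and (E2) and (E3) express the associativity and unitality of the relative tensor product. The collage of $M\colon\A\nrightarrow\A'$ is the upper triangular category with diagonal entries $\A$ and $\A'$ and corner $M$.
\end{ex}

The proof of the next result is a form of the Dennis--Waldhausen--Morita argument; compare \cite[Section 6]{bm}.

\begin{prop}\label{prop:double}
Let $\bD$ be an equipment. If every object is equivalent in $\B$ to one in $S$, then $\biHH(\B_S)\to|N_\bullet\bD|$ is an equivalence.
\end{prop}

\begin{proof}
Let $Z_{p,q}$ be the pullback of $N_{[p]\star[q]}\bD$ along $S^{p+1}\to\bD_0^{p+1}$. It consists of cycles with vertices $X_0,\dots,X_p,Y_0,\dots,Y_q$, where the $X_i$ lie in $S$ and morphisms are the identity on them. It has augmentations to $N_p\B_S$ and to $N_q\bD$. The two resulting functors $|Z|\to|N_\bullet\bD|$ agree, since both are homotopic to the map of colimits induced by the join. It suffices to show that both augmentations are colimit diagrams.

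For fixed $p$, the augmented simplicial object $Z_{p,\bullet}\to N_p\B_S$ has an extra degeneracy, which repeats $X_p$ as a new first vertex $Y$.

Now fix $q$, and map $Z_{\bullet,q}\to N_q\bD$ to $\bD_q$ by remembering the chain from $Y_0$ to $Y_q$. By (E1), every term is a cocartesian fibration over $\bD_q$. By (E2), the simplicial operators and the augmentation preserve cocartesian morphisms. The total category of a cocartesian fibration is a weighted colimit of its fibers \cite{ghn}, so its formation preserves colimits. We may therefore check the claim on fibers, where we find the augmented bar construction
\[\coprod_{X_0,\dots,X_p\in S}\B(Y_q,X_0)\times\B(X_0,X_1)\times\dots\times\B(X_p,Y_0)\longrightarrow\B(Y_q,Y_0).\]
Composing with an equivalence in $\B$, we may assume that $Y_q\in S$. There is then an extra degeneracy.
\end{proof}

In particular we obtain a functor $\shadow{-}\colon\End(\bD)\to|N_\bullet\bD|\simeq\biHH(\B)$.

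\section{Shadows vs.\ Amalgamations}

In this section we prove that the functor just constructed is a localization. Throughout, $\bD$ is an equipment.

\begin{defn}\label{def:amalg}
Let $f\colon Y\to Y'$ be an arrow. An \emph{amalgamation} along $f$ is a morphism of $\End(\bD)$ equivalent to one of the composites
\[(1,f)^*P\to P\to(f,1)_!P\qquad\text{or}\qquad(f,1)^*Q\to Q\to(1,f)_!Q,\]
where $P\colon Y\nrightarrow Y'$ and $Q\colon Y'\nrightarrow Y$.
\end{defn}

For $n\geq1$, call a morphism of $N_n\bD$ a \emph{slide at $i$} if it is cartesian on one of the two $1$-cells meeting $X_i$, cocartesian on the other, and the identity on all other vertices and $1$-cells.

\begin{lemma}\label{lem:slide}
If $\phi$ is a slide at $i$, then $v_i\phi$ is an amalgamation and $v_j\phi$ is invertible for $j\neq i$. Every amalgamation is of the form $v_1\phi$ for a slide $\phi$ at $1$ in $N_1\bD$. Hence $\shadow{-}$ inverts amalgamations.
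\end{lemma}

\begin{proof}
For $j\neq i$, the two modified $1$-cells are adjacent in the composite $v_j$, so (E3) applies. In $v_i$ they are the outer factors. Modify the cartesian one first and the cocartesian one second. By (E2), this exhibits $v_i\phi$ as an amalgamation. The amalgamations of Definition \ref{def:amalg} arise from the slides
\[\big((1,f)^*P,\ U_Y\big)\to\big(P,\ (f,1)_!U_Y\big)\quad\text{and}\quad\big(U_Y,\ (f,1)^*Q\big)\to\big((1,f)_!U_Y,\ Q\big).\]
The last claim follows because $v_0$ and $v_1$ become equivalent in $|N_\bullet\bD|$.
\end{proof}

\begin{thm}\label{thm:loc}
If $\bD$ has collages or tabulators, then $\shadow{-}\colon\End(\bD)\to\biHH(\B)$ is the localization at the amalgamations.
\end{thm}

\begin{proof}
Replacing each $\bD_n$ by its opposite preserves (E1)--(E3) and the class of amalgamations, and it exchanges tabulators with collages. So assume that $\bD$ has collages. Write $N_n=N_n\bD$, and let $\gamma$ be the localization functor of $N_0$ at the amalgamations.

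\emph{Step 1: for $n\geq1$, the functor $s_0\colon N_{n-1}\to N_n$ has a left adjoint $l$.}
The functor $N_n\to\bD_1$ that remembers $M_0$ is a base change of the endpoint functor $\bD_n\to\bD_0^2$, so it is a cocartesian fibration. The functor $s_0$ is the base change of the right adjoint $U$ along it. Hence $s_0$ has a left adjoint, whose unit $\eta_x\colon x\to s_0lx$ is the cocartesian lift of the unit $M_0\to U_C$. Here $C$ is the collage of $M_0$, and $M_0\to U_C$ is cartesian over some $(f,g)\colon(X_0,X_1)\to(C,C)$.

\emph{Step 2: $\gamma v_i\eta_x$ is invertible for all $i$.}
The map $\eta_x$ pushes the source of $M_1$ forward along $g$ and the target of $M_n$ forward along $f$. Factor $M_0\to U_C$ into the cartesian maps $M_0\to(f,1)^*U_C\to U_C$. This factors $\eta_x$ as a slide at $1$ followed by a slide at $0$, and Lemma \ref{lem:slide} applies.

\emph{Step 3: conclusion.}
Since $v_0s_0=v_1s_0$, Step 2 gives $\gamma v_0\simeq\gamma v_1$ on $N_1$. Restricting to edges gives $\gamma v_i\simeq\gamma v_j$ on every $N_n$. Let $W_n$ be the class of morphisms of $N_n$ inverted by these functors. All simplicial operators preserve and reflect the classes $W_n$.

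The unit $\eta$ lies in $W_n$. By two-out-of-three, $l$ carries $W_n$ into $W_{n-1}$, and by the triangle identity the counit lies in $W_{n-1}$. Thus $s_0$ induces an equivalence $N_{n-1}[W_{n-1}^{-1}]\simeq N_n[W_n^{-1}]$. It follows that the simplicial object $N_\bullet[W_\bullet^{-1}]$ is constant, with colimit $N_0[W_0^{-1}]$, the target of $\gamma$.

This colimit is also the localization of $|N_\bullet|$ at the images of the classes $W_n$. By Lemma \ref{lem:slide}, the functor $N_n\to|N_\bullet|$ factors through $\gamma v_0$, so these images are already invertible. Proposition \ref{prop:double} finishes the proof.
\end{proof}

\begin{rmk}\label{rmk:trace}
A map of pairs $(X,L)\to(Y,M)$ over $f$ factors as
\[L\to(f,f)^*M\to(f,1)_!(f,1)^*M\to M.\]
The outer maps are $2$-cells of $\B$. The middle one is an amalgamation, and the slide in Lemma \ref{lem:slide} shows that its image in $\biHH(\B)$ is $\theta$, up to a power of $\sigma$. The image of the whole map is therefore the bicategorical trace of \cite{ponto}.
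\end{rmk}

We compute mapping spaces in the localization by the following criterion.

\begin{lemma}\label{lem:yoneda}
Let $\bD$ be as in Theorem \ref{thm:loc}. Let $(X_i)$ be a diagram of pairs, indexed by a weakly contractible category, all of whose maps are inverted by $\shadow{-}$. If $G=\colim_i\Map(X_i,-)$ inverts amalgamations, then the canonical map $G\to\Map(\shadow{X_j},\shadow{-})$ is an equivalence for every $j$.
\end{lemma}

\begin{proof}
Let $T$ be a space-valued functor that inverts amalgamations. The space of transformations $G\to T$ is $\lim_iT(X_i)\simeq T(X_j)$. Now apply the Yoneda lemma in the localization.
\end{proof}

\section{The Universal Shadow of Spans}

We now apply Theorem \ref{thm:loc} to Example \ref{ex:span}. Here $\End(\bD)=\Fun(J,\C)$ is the $\infty$-category of graphs $G_1\rightrightarrows G_0$, where $J$ is the category with two parallel arrows.

Let $p\colon J\to B\bZ$ be the localization at both arrows. Then
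\[p^*\colon\Fun(B\bZ,\Pro\C)\to\Fun(J,\Pro\C)\]
is fully faithful, and its image consists of the graphs with invertible source and target maps. Its right adjoint $p_*$ is the limit over the universal cover of $J$. We define the \emph{shift} of $G$ to be
\[\Sh(G)=p_*G=\lim\big(\cdots\to G_0\leftarrow G_1\to G_0\leftarrow G_1\to\cdots\big).\]

\begin{thm}\label{thm:spans}
For any $\infty$-category $\C$ with finite limits, $\Sh$ induces a fully faithful functor $\biHH(\Span(\C))\to\Fun(B\bZ,\Pro\C)$. For finite sets, its image is the category of shifts of finite type and continuous equivariant maps.
\end{thm}

\begin{proof}
For a cycle $(P,Q)$, the pro-objects underlying $\Sh(P\odot Q)$ and $\Sh(Q\odot P)$ are both the limit of the zigzag $\dots,P,Q,P,Q,\dots$, naturally in the cycle. By Lemma \ref{lem:slide}, $\Sh$ inverts amalgamations. It is therefore a shadow.

Let $EG$ be the edge graph $G_1\times_{G_0}G_1\rightrightarrows G_1$. Deleting the last edge of a path defines a map $EG\to G$. This is the amalgamation along the source map $G_1\to G_0$ associated to the span $G_1=G_1\to G_0$ given by the target map. Symmetrically, deleting the first edge is an amalgamation. Use these two maps alternately to form a tower
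\[G\leftarrow EG\leftarrow E^2G\leftarrow\cdots,\]
and let $\widehat G$ be its limit in $\Fun(J,\Pro\C)$.

Write $G_I$ for the object of paths indexed by an interval $I\subset\bZ$. Then $\widehat G_0=\lim_nG_{[a_n,b_n]}$ for an increasing sequence of intervals exhausting $\bZ$. The source map of $\widehat G$ is the restriction $\lim_nG_{[a_n,b_n+1]}\to\lim_nG_{[a_n,b_n]}$, which is invertible by cofinality. The same holds for the target map. Hence $\widehat G\simeq p^*p_*\widehat G$. Moreover $p_*\widehat G\simeq\lim_n\Sh(E^nG)\simeq\Sh(G)$. For any graph $H$ in $\C$ we conclude that
\[\Map(\Sh G,\Sh H)\simeq\Map(\widehat G,H)\simeq\colim_n\Map(E^nG,H).\]
The last equivalence holds because objects of $\C$ are cocompact in $\Pro\C$ and mapping spaces of graphs are finite limits of mapping spaces. The left-hand side inverts amalgamations in $H$. So Lemma \ref{lem:yoneda} identifies the right-hand side with $\Map(\shadow{G},\shadow{H})$, compatibly with $\Sh$.

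Finally, pro-objects in finite sets are profinite spaces. The shifts of finite type are exactly the systems conjugate to the shift of a finite graph.
\end{proof}

Thus shadows on spans of finite sets are the same as functorial invariants of shifts of finite type. The usual shadow, the set of loops of a graph, is the set of fixed points of its shift.

\section{The Universal Shadow of Bimodules}

In this section we relate the universal shadow to unstable $\THH$, state the main result, and prove the converse of Morita invariance.

Fix a commutative ring spectrum $k$. We write $\Mod_k$ for the $(\infty,2)$-category $\Mod_\V$, where $\V$ is the $\infty$-category of $k$-modules. Let $\bD$ be the full double subcategory of Example \ref{ex:mod} on the small, stable, idempotent complete $k$-linear $\infty$-categories. It is an equipment, and its collages are obtained by applying $\Perf$ to those of Example \ref{ex:mod}. Every $\A$ is equivalent to $\Perf(\A)$ in $\Mod_k$. By Proposition \ref{prop:double} and Theorem \ref{thm:loc}, $\biHH(\Mod_k)$ is therefore the localization of $\End(\bD)$ at the amalgamations.

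For a pair $(\C,M)$, we also regard $M$ as a colimit-preserving endofunctor of $\Ind\C$, so that $M(x,y)=\map(x,My)$.

\subsection{Unstable Hochschild homology}
A \emph{space-valued pair} $(\A,H)$ is an $\infty$-category $\A$ with a functor $H$ from $\A^{op}\times\A$ to spaces. Its \emph{cyclic nerve} has as $n$-simplices the maps of pairs $([n],*)\to(\A,H)$. These are chains $x_0\to\dots\to x_n$ together with a point of $H(x_n,x_0)$. The realization $\tr(\A,H)$ is the coend of $H$. Following \cite{hns}, we set
\[\uTHH(\C,M)=\tr(\C,\Omega^\infty M).\]

For pairs $X=(\A,L)$ and $Y=(\C,M)$ in $\End(\bD)$, put $X\otimes Y=(\A\otimes_k\C,L\boxtimes M)$. The functor $X\otimes-$ has the right adjoint
\[\iHom(X,Y)=\big(\Fun_k(\A,\C),\ (f,g)\mapsto\map(L,(f,g)^*M)\big).\]
Indeed, on either side of the adjunction a map consists of a bilinear functor and a map of bimodules out of an external tensor product.

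\begin{prop}\label{prop:corep}
There is a natural equivalence $\Map(\shadow{U_k},\shadow{M})\simeq\uTHH(\C,M)$. If $\A$ is smooth and proper over $k$ and $L$ is a compact bimodule, then
\[\Map(\shadow{L},\shadow{M})\simeq\uTHH\big(\iHom(X,Y)\big).\]
\end{prop}

\begin{proof}
A bimodule is an ind-object in each variable. Its extension along an exact functor $f$ in one variable is given by $\Ind(f)$ or $\Ind(f^{op})$, whether we view it as valued in $k$-modules or in spaces. Thus $\Omega^\infty$ preserves amalgamations, and $\uTHH$ inverts them by Lemma \ref{lem:coyoneda}.

The $n$-simplices of the cyclic nerve are corepresented by $X^n=(\A_n,L_n)$, where $\A_n$ is freely generated by $[n]$ and $L_n(a,b)=\A_n(a,n)\otimes_k\A_n(0,b)$. The codegeneracy $X^n\to X^0=(\Perf k,U_k)$ is the amalgamation along $\A_n(0,-)$ associated to $P(a,V)=\A_n(a,n)\otimes_kV$. Hence $\shadow{-}$ inverts all maps of the cosimplicial object $X^\bullet$, and Lemma \ref{lem:yoneda} gives the first claim.

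For the second, consider the canonical map $\iHom(X,X^0)\otimes Y\to\iHom(X,Y)$. It is an equivalence on underlying categories, because smooth and proper categories are dualizable. On generators $\varphi\otimes x$ and $\psi\otimes y$, the map of bimodules is
\[\map\big(L,\map(\varphi,\psi)\big)\otimes_kM(x,y)\to\map\big(L,\map(\varphi,\psi)\otimes_kM(x,y)\big),\]
which is an equivalence because $L$ is compact. Tensoring with a pair preserves amalgamations. So both $X\otimes-$ and $\iHom(X,-)$ preserve them, and their adjunction descends to the localization. The second claim now follows from the first.
\end{proof}

\subsection{The main result}
For a pair $(\C,M)$, let $\cL=\cL(\C,M)$ be the stable $\infty$-category of \emph{twisted endomorphisms} $(x,f\colon x\to Mx)$ with $x\in\C$. It is called $\mathrm{Lace}(\C,M)$ in \cite{hns}. The forgetful functor $\cL\to\C$ has the \emph{zero section} $x\mapsto(x,0)$.

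\begin{defn}
An object of $\cL$ is \emph{nilpotent} if it lies in the thick subcategory $\N$ generated by the zero section. We set $\Q=\cL/\N$ and
\[\Kcyc(\C,M)=\cofib\big(K(\C)\to K(\cL)\big),\qquad\Nil(\C,M)=\cofib\big(K(\C)\to K(\N)\big).\]
\end{defn}

\begin{thm}\label{thm:main}
For every pair $(\C,M)$ there is a natural cartesian square
\[\begin{tikzcd}
\Map\big(\shadow{U_k},\shadow{M}\big)\simeq\uTHH(\C,M)\ar[r]\ar[d]&\Omega^\infty\Kcyc(\C,M)\ar[d]\\
\Q^\simeq\ar[r]&\Omega^\infty K(\Q),
\end{tikzcd}\]
whose vertical maps are principal $\Omega^\infty\Nil(\C,M)$-bundles. If $L$ is a compact bimodule over a smooth and proper category $\A$, then the square of the pair $\iHom((\A,L),(\C,M))$ computes $\Map(\shadow{L},\shadow{M})$.
\end{thm}

We give the proof in Appendix \ref{app:proof}. The following remark explains the idea.

\begin{rmk}
We show that arrows between twisted endomorphisms, parametrized over two points of $\uTHH$, are the same as arrows in $\Q$. Now consider a cofiber sequence $n\to e\to a$ with $n$ nilpotent. Viewed as an arrow $e\to a$, it amounts to two points of $\uTHH$ with the same image in $\Q$. Viewed as an arrow $a\to\Sigma n$, it amounts to the two points $a$ and $n$ and nothing else, because $n$ vanishes in $\Q$. Comparing the two descriptions gives the principal bundle. The second description also says that extensions of nilpotent objects split, which is why $K$-theory appears.
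\end{rmk}

The theorem tells us exactly which traces (Remark \ref{rmk:trace}) agree in all shadows.

\begin{cor}
Two twisted endomorphisms $a$ and $b$ have homotopic traces in every shadow if and only if there are maps $a\leftarrow e\to b$ in $\cL$ whose fibers are nilpotent and have the same class in $\pi_0\Nil(\C,M)$.
\end{cor}

\begin{proof}
The traces agree if and only if some equivalence $a\simeq b$ in $\Q$ puts $a$ and $b$ in the same component of a fiber of $\uTHH(\C,M)\to\Q^\simeq$. By \eqref{eq:verdier}, every such equivalence is represented by maps $a\leftarrow e\to b$ with nilpotent fibers $n$ and $n'$. By Proposition \ref{prop:torsor}, we have $a+n=e=b+n'$ in $\pi_0$ of the fiber, on which $\pi_0\Nil(\C,M)$ acts freely.
\end{proof}

\begin{cor}\label{cor:sqz}
For a connective $k$-algebra $R$ and a connective bimodule $N$,
\[\Map\big(\shadow{U_k},\shadow{\Sigma N}\big)\simeq\uTHH(\Perf R,\Sigma N)\simeq\Omega^\infty\fib\big(K(R\oplus N)\to K(R)\big).\]
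\end{cor}

\begin{proof}
By \cite[Section 2.1]{hns}, $\cL(\Perf R,\Sigma N)$ is equivalent to $\Perf(R\oplus N)$ and is generated by $(R,0)$. Hence $\Q=0$.
\end{proof}

\subsection{The converse of Morita invariance}
Bimodules also have a shift, namely the presentable $k$-linear $\infty$-category
\[\Sh(\C,M)=\lim\big(\cdots\xrightarrow{M}\Ind\C\xrightarrow{M}\Ind\C\big).\]

\begin{thm}\label{thm:morita}
The construction $\Sh$ is a shadow with values in the homotopy category of presentable $k$-linear $\infty$-categories. Consequently $\shadow{U_\A}\simeq\shadow{U_{\A'}}$ if and only if $\A$ and $\A'$ are Morita equivalent.
\end{thm}

\begin{proof}
Consider sequences $x=(x_i\to Mx_{i+1})_{i\geq0}$ in $\Ind\C$. Those with invertible structure maps form $\Sh(\C,M)$. Call a map of sequences $x\to y$ \emph{interleaving} if each of its squares has a diagonal filler $y_i\to Mx_{i+1}$. The formula $(\Lambda x)_i=\colim_nM^nx_{i+n}$ defines a colimit-preserving functor from sequences to $\Sh(\C,M)$ that inverts interleaving maps. The natural map $x\to\Lambda x$ is a sequential composite of interleaving maps, and it is invertible for $x\in\Sh(\C,M)$.

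A map of pairs $f\colon(\C,M)\to(\D,N)$ gives a functor $f_!=\Ind(f)$ and a transformation $f_!M\to Nf_!$. So $f_!$ acts on sequences, preserving colimits and interleaving maps. Hence $\Lambda f_!\simeq\Lambda f_!\Lambda$. All of these functors and transformations are $k$-linear, so $f\mapsto\Lambda f_!$ makes $\Sh$ a functor to the homotopy category.

By Theorem \ref{thm:loc} it remains to consider amalgamations. For those of the first kind, $M=Pf_!$ and $N=f_!P$. Then $f_!$ and $P$ interleave the two towers, so $f_!$ induces an equivalence of limits. For those of the second kind, $M=f^*Q$ and $N=Qf^*$, where $f^*$ is right adjoint to $f_!$. For the same reason, $(\Phi x)_i=Qx_{i+1}$ defines an equivalence of limits. The adjuncts $f_!x_i\to Qx_{i+1}$ of the structure maps form a natural map $f_!x\to\Phi x$. It is interleaving, with fillers given by the units $Qx_{i+1}\to Qf^*f_!x_{i+1}$. Thus $\Lambda f_!\simeq\Phi$.

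Since $\Sh(\C,U_\C)\simeq\Ind\C$, an equivalence $\shadow{U_\A}\simeq\shadow{U_{\A'}}$ yields a $k$-linear equivalence of module categories. Conversely, inverse bimodules $P$ and $Q$ give $\shadow{U_\A}\simeq\shadow{P\odot Q}\simeq\shadow{Q\odot P}\simeq\shadow{U_{\A'}}$.
\end{proof}

\section{Strong Shift Equivalence over a Ring}

In this last section we pass from perfect complexes to matrices. Let $R$ be a ring, and let $\cP$ be the category of finitely generated projective left $R$-modules.

An $n$-simplex of Wagoner's space $RS(R)$ consists of square matrices $A_0,\dots,A_n$ and factorizations $A_i=P_{ij}Q_{ji}$, $A_j=Q_{ji}P_{ij}$ for $i<j$. These satisfy
\[P_{ij}P_{jl}=P_{il},\qquad P_{jl}Q_{li}=Q_{ji},\qquad Q_{li}P_{ij}=Q_{lj}\qquad(i<j<l);\]
see \cite[Definition 3.1]{kr}. Such a simplex is freely determined by $P_{01},\dots,P_{n-1,n},Q_{n0}$. Thus $RS(R)$ is the cyclic nerve of the category of matrices; compare \cite{epperlein}. Every object of $\cP$ is a retract of a free module, so the inclusion of matrices into $\cP$ is an amalgamation of space-valued pairs. By Lemma \ref{lem:coyoneda},
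\[RS(R)\simeq\tr(\cP,\mathrm{Hom}).\]

The \emph{dimension module} of an $m\times m$ matrix $A$ is $G_A=\colim(R^m\xrightarrow{A}R^m\xrightarrow{A}\cdots)$, with $t$ acting by $A$. Let $SE(R)$ be the groupoid of these $R[t^{\pm1}]$-modules. Let $\Nil(R)$ be the complement of $K(R)$ in the $K$-theory of the exact category of nilpotent endomorphisms in $\cP$. We use two classical facts \cite[Sections V.7--V.8]{weibel}. First, the inclusion of this exact category into the perfect $R[t]$-complexes that vanish after inverting $t$ induces an equivalence on $K$-theory. Second, $\pi_n\Nil(R)\cong NK_{n+1}(R)$ for $n\geq0$.

\begin{lemma}\label{lem:laurent}
For the pair $(\Perf R,U)$, inverting $t$ defines a fully faithful functor $\Q\to\Perf(R[t^{\pm1}])$. Moreover $\Nil(R)\to\Nil(\Perf R,U)$ is an equivalence.
\end{lemma}

\begin{proof}
Here $\cL$ is the thick subcategory of $\Perf(R[t])$ of complexes that are perfect over $R$. Its subcategory $\N$ is generated by $R[t]/t$, so it consists of the perfect complexes that vanish after inverting $t$. This gives the second claim.

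For $a\in\cL$, the cofiber of $t\colon a\to a$ lies in the zero section. The functor
\[b\mapsto\colim_t\map_\cL(a,b)\simeq\map\big(a[t^{-1}],b[t^{-1}]\big)\]
vanishes on $\N$. By the argument of Lemma \ref{lem:yoneda}, it is $\map_\Q(a,-)$.
\end{proof}

We may thus view $SE(R)$ as a union of components of $\Q^\simeq$. The boundary map of the localization sequence defines a \emph{torsion} map
\[\tau\colon SE(R)\to\Omega^\infty K(\Q)\to\Omega^\infty\Sigma\Nil(R).\]
On fundamental groups it is $\Aut(G_A)\to K_1(R[t^{\pm1}])\to NK_1(R)$, where the second map is the Bass--Heller--Swan projection given by the boundary at $t=0$.

\begin{thm}\label{thm:wagoner}
For every ring $R$, the space $RS(R)$ is the homotopy fiber of $\tau$. Hence, for every square matrix $A$:
\begin{enumerate}
\item $\pi_n(RS(R),A)\cong NK_{n+1}(R)$ for $n\geq2$;
\item the sequence $1\to NK_2(R)\to\pi_1(RS(R),A)\to\Aut(G_A)\xrightarrow{\tau}NK_1(R)$ is exact;
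\item the components of $RS(R)$ with dimension module $G_A$ are in bijection with the cokernel of $\tau\colon\Aut(G_A)\to NK_1(R)$.
\end{enumerate}
In particular, $RS(R)\to SE(R)$ is an equivalence if and only if $NK_n(R)=0$ for all $n\geq1$.
\end{thm}

The proof is in Appendix \ref{app:proof}. The last condition holds for all regular noetherian rings. Statement (3) recovers the classification of Boyle and Schmieding \cite{bs}.

\appendix

\section{Traces of Fibrations}\label{app:fib}

In this appendix we establish two properties of the trace of space-valued pairs. Amalgamations of such pairs are defined by restriction and left Kan extension.

\begin{lemma}\label{lem:coyoneda}
The functor $\tr$ inverts amalgamations. In particular, let $\E'\subset\E$ be a full subcategory. If $H(-,e)$ is left Kan extended from $\E'$ for all $e\in\E$, or if $H(e,-)$ is, then $\tr(\E',H)\simeq\tr(\E,H)$.
\end{lemma}

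\begin{proof}
Let $f\colon\A\to\A'$ be a functor. Both sides of $\tr(\A,(1,f)^*P)\to\tr(\A',(f,1)_!P)$ preserve colimits in $P$. For $P=\A(-,a)\times\A'(b,-)$, the co-Yoneda lemma identifies this map with the identity of $\A'(b,fa)$. The other kind of amalgamation is dual.
\end{proof}

Let $\pi\colon(\E,H)\to(\A,M)$ be a map of space-valued pairs. For a simplex $\alpha\colon([n],*)\to(\A,M)$, write $(\E_\alpha,H_\alpha)$ for the pullback. It lies over $[n]$, so it has a first and a last fiber. The next lemma is a variant of Waldhausen's simplicial form of Quillen's Theorem B \cite[Section 1.4]{waldhausen}.

\begin{lemma}\label{lem:fubini}
Suppose that, for all $\alpha$ and all $e\in\E_\alpha$,
\begin{enumerate}
\item $H_\alpha(e,-)$ is left Kan extended from the first fiber, and
\item $H_\alpha(-,e)$ is left Kan extended from the last fiber.
\end{enumerate}
Then $\tr(\E_a,H_a)\to\tr(\E,H)\to\tr(\A,M)$ is a fiber sequence for every vertex $a$.
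\end{lemma}

\begin{proof}
The cyclic nerve preserves pullbacks and takes $([n],*)$ to $\Delta^n$. Write the cyclic nerve of $(\A,M)$ as the colimit of its simplices. Since colimits of simplicial spaces are universal, $\tr(\pi)$ is the map
\[\colim_\alpha\tr(\E_\alpha,H_\alpha)\to\colim_\alpha*.\]
By Lemma \ref{lem:coyoneda}, the functor $\alpha\mapsto\tr(\E_\alpha,H_\alpha)$ inverts the inclusions of first and last vertices. Every vertex is the last vertex of a face containing the first vertex. By two-out-of-three, the functor inverts all vertex inclusions, and hence all maps. It is therefore a local system, and its values are the fibers of $\tr(\pi)$.
\end{proof}

\begin{ex}\label{ex:fibration}
Suppose that $\E\to\A$ is a cartesian fibration. Then the inclusion of the first fiber of $\E_\alpha$ has a right adjoint with cartesian counit. So (1) holds whenever $H_\alpha(e,-)$ inverts cartesian morphisms.

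This is the case if $H$ and $M$ are the mapping space functors. Then (2) holds as well, because $H_\alpha(-,e)$ is represented by a cartesian transport of $e$ to the last fiber. Passing to opposite categories, the lemma also applies to cocartesian fibrations with their mapping space functors.
\end{ex}

\section{Traces vs.\ $K$-Theory: The Proof}\label{app:proof}

In this appendix we prove Theorems \ref{thm:main} and \ref{thm:wagoner} together. Linearity over $k$ plays no role.

\subsection{The simplicial category of cycles}
Fix a pair $(\C,M)$. As in \cite{hns}, give $\C^{[n]}$ the bimodule $(x,y)\mapsto\lim_{i,j}M(x_i,y_j)=M(x_n,y_0)$. Its twisted endomorphisms form a simplicial stable $\infty$-category $\cL_\bullet$, whose objects in degree $n$ are cycles
\[x_0\to\dots\to x_n\xrightarrow{m}Mx_0.\]
Let $\N_n\subset\cL_n$ consist of the nilpotent objects, and put $\Q_n=\cL_n/\N_n$.

For a full subcategory $\Y\subset\C$, let $\cL_n(\Y)\subset\cL_n$ and $\N_n(\Y)\subset\N_n$ consist of the cycles with all $x_i\in\Y$. Set
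\[T(\Y)=|\cL_\bullet(\Y)^\simeq|=\tr(\Y,\Omega^\infty M),\qquad F(\Y)=|\N_\bullet(\Y)^\simeq|.\]
We are interested in two cases.
\begin{enumerate}
\item[(S)] The pair is arbitrary and $\Y=\C$, so that $T(\Y)=\uTHH(\C,M)$.
\item[(R)] The pair is $(\Perf R,U)$ and $\Y=\cP$, so that $T(\Y)\simeq RS(R)$.
\end{enumerate}
In case (R), the categories $\cL_n(\Y)$ and $\N_n(\Y)$ are ordinary exact categories, with pointwise exact sequences.

\begin{lemma}\label{lem:constant}
The simplicial object $\Q_\bullet$ is constant, and $|K(\cL_\bullet)|\simeq\Kcyc(\C,M)$. The spectrum $|K(\N_\bullet(\Y))|$ is $\Nil(\C,M)$ in case (S) and $\Nil(R)$ in case (R).
\end{lemma}

\begin{proof}
Let $c\colon\cL_0\to\cL_n$ be the degeneracy. For $a=(x,f)$ and a cycle $b$ with terms $y_i$, both $\map(ca,b)$ and $\map(a,v_0b)$ are the equalizer of $\map(x,y_0)\rightrightarrows M(x,y_0)$. So $c$ is left adjoint to $v_0$, and $v_0c=\mathrm{id}$. The cofiber of the counit has vanishing $0$th term. The bimodule vanishes on such chains, so this cofiber functor factors through the zero section. Since $c$ and $v_0$ preserve zero sections, they induce inverse equivalences between $\Q_0$ and $\Q_n$.

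The zero section $K(\C^{[n]})\to K(\cL_n)$ is split injective. By additivity, $cv_0$ induces the identity on the homotopy groups of its cofiber. These cofibers therefore form a constant simplicial spectrum, with value $\Kcyc(\C,M)$. Moreover $|K(\C^{[\bullet]})|\simeq0$, since prepending $0$ to a chain is an extra degeneracy. This computes $|K(\cL_\bullet)|$, and the same argument applies to $\N_\bullet$.

In case (R) the counit need not be admissible, and we use a device from \cite{dkr} instead. For a cycle $a$, let $w_i\colon x_0\to x_i$ be the composite maps, and let $a'$ be the cycle
\[x_0\xrightarrow{(1,0)}x_0\oplus x_1\to\dots\to x_0\oplus x_n\xrightarrow{(mw_n,\,m)}x_0.\]
The first summands define an admissible monomorphism $cv_0a\to a'$. The maps $(w_i,1)$ define an admissible epimorphism $a'\to a$. The cokernel of the first and the kernel of the second are exact functors of $a$ with vanishing $0$th term. Additivity now applies as before.
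\end{proof}

We obtain a map $T(\Y)\to|\Q_\bullet^\simeq|\simeq\Q^\simeq$. The component of $0$ in $\Q^\simeq$ is contractible, and its preimage is $F(\Y)$.

\subsection{Arrows over the trace}
For full subcategories $\X,\Y\subset\C$, let $T(\X,\Y)$ be the realization of the simplicial space of arrows $a\to b$ in $\cL_\bullet$ with $a\in\cL_\bullet(\X)$ and $b\in\cL_\bullet(\Y)$. The following is the key step.

\begin{prop}\label{prop:arrows}
Suppose that $My$ is a filtered colimit of objects of $\Y$ for every $y\in\Y$. Then the square
\[\begin{tikzcd}
T(\X,\Y)\ar[r]\ar[d]&\Arr(\Q)^\simeq\ar[d]\\
T(\X)\times T(\Y)\ar[r]&\Q^\simeq\times\Q^\simeq
\end{tikzcd}\]
is cartesian.
\end{prop}

The hypothesis holds if $\Y=\C$. It holds for every $\Y$ if $M$ is the unit bimodule.

\begin{proof}
Define a functor $V$ from $\cL^{op}$ to spaces by
\[V(a)=\Big|[n]\mapsto\colim_{b\in\cL_n(\Y)^\simeq}\Map_{\cL_n}(ca,b)\Big|.\]
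For $a=(x,f)$, this is $\tr(\Y_{x/},H_f)$, where $H_f(y,y')=\Map_{x/}(y,My')$. Here $My'$ lies under $x$ by the composite $x\to Mx\to My'$.

We use the hypothesis in the following form. Any map $x\to My'$, with $x\in\C$ and $y'\in\Y$, factors through a stage of the filtered colimit. It thus exhibits $My'$ as an ind-object of $\Y_{x/}$.

\emph{Step 1: $V(a)$ is the fiber of $T(\X,\Y)\to T(\X)$ over a vertex $a$.}
Let $\E$ be the $\infty$-category of arrows from $\X$ to $\Y$, and put $H(u,u')=\Map_{\Arr(\Ind\C)}(u,Mu')$. Then $T(\X,\Y)=\tr(\E,H)$, and the source functor $\E\to\X$ is a cartesian fibration.

For a simplex $\alpha=(x_0\to\dots\to x_n\to Mx_0)$, the objects of $\E_\alpha$ have the form $(i,x_i\to y)$, and
\[H_\alpha\big((i,x_i\to y),(j,x_j\to y')\big)=\Map_{x_i/}(y,My').\]
Here $My'$ lies under $x_i$ by the composite $x_i\to x_n\to Mx_0\to Mx_j\to My'$. This depends on the second argument only through $x_0\to y'$, so it inverts cartesian morphisms in that variable. In the first variable it is a filtered colimit of functors represented by objects of the last fiber $\Y_{x_n/}$, so it is left Kan extended from that fiber. By Example \ref{ex:fibration}, Lemma \ref{lem:fubini} applies.

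\emph{Step 2: $V$ inverts every map $w\colon(x',f')\to(x,f)$ with cofiber of the form $(z,0)$.}
The morphism $w$ includes a square, which is a map $w\to Mw$ in $\Arr(\Ind\C)$. Apply $\Map(w,-)$ to the fiber sequence $\mathrm{id}_{Mx'}\to Mw\to(0\to Mz)$. This gives a fiber sequence
\[\Map(x,Mx')\to\Map(w,Mw)\to\Map(z,Mz).\]
The image of our square on the right is null. So the square has a diagonal filler $m\colon x\to Mx'$, with $f'\simeq m\circ w$ and $f\simeq Mw\circ m$.

For $y\in\Y_{x/}$ and $y'\in\Y_{x'/}$, put $P(y,y')=\Map_{x/}(y,My')$, where $My'$ lies under $x$ by way of $m$. Let $w^*\colon\Y_{x/}\to\Y_{x'/}$ be precomposition. Then $(1,w^*)^*P\simeq H_f$, because $f\simeq Mw\circ m$. The presheaf $P(-,y')$ is the ind-object $x\to My'$. Its left Kan extension along $w^*$ is therefore the ind-object $x'\to x\to My'$. Since $f'\simeq m\circ w$, this says that $(w^*,1)_!P\simeq H_{f'}$. Thus the map $(\Y_{x/},H_f)\to(\Y_{x'/},H_{f'})$ given by precomposition with $w$ is an amalgamation. By Lemma \ref{lem:coyoneda}, its trace $V(w)$ is an equivalence.

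\emph{Step 3: conclusion.}
Let $\N'\subset\cL$ be the stable subcategory generated by the zero section, so that $\Q\simeq\cL/\N'$. Its objects are iterated extensions of objects $(z,0)$. A map with cofiber in $\N'$ is therefore a composite of maps as in Step 2, and $V$ inverts it. Hence $V(a)\simeq\colim_{a'\to a}V(a')$, where the filtered colimit runs over all such maps. By \eqref{eq:verdier} and the proof of Lemma \ref{lem:constant},
\[\colim_{a'\to a}\Map_{\cL_n}(ca',b)\simeq\colim_{a'\to a}\Map_\cL(a',v_0b)\simeq\Map_\Q(a,v_0b)\simeq\Map_{\Q_n}(ca,b).\]
Interchanging colimits, we find that the canonical map
\[V(a)\to\Big|[n]\mapsto\colim_{b\in\cL_n(\Y)^\simeq}\Map_{\Q_n}(ca,b)\Big|\simeq(\Q_{a/})^\simeq\times_{\Q^\simeq}T(\Y)\]
is an equivalence. By Step 1, this is the map from $T(\X,\Y)$ to the pullback, restricted to the fibers over $a$. Every component of $T(\X)$ contains a vertex, so the square is cartesian.
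\end{proof}

\subsection{The principal bundle}
From now on we are in case (S) or case (R), and we write $T=T(\Y)$ and $F=F(\Y)$. Direct sum makes $F\to T\to\Q^\simeq$ a sequence of $E_\infty$-monoids.

\begin{prop}\label{prop:torsor}
The map $T\times F\to T\times_{\Q^\simeq}T$, $(a,n)\mapsto(a\oplus n,a)$, is an equivalence. Hence $F$ is a group, and $T$ is a principal $F$-bundle over its image in $\Q^\simeq$. If $n\to e\to a$ is a cofiber sequence in $\cL_0(\Y)$ with $n$ nilpotent, then $e$ and $a\oplus n$ lie in the same component of the fiber over $a$.
\end{prop}

\begin{proof}
Let $Z\subset T(\Y,\Sigma\Y)$ be the union of the components of arrows $a\to\Sigma n$ with $n$ nilpotent. Let $Z'\subset T(\Y,\Y)$ be the union of the components of arrows that are invertible in $\Q$. Proposition \ref{prop:arrows} gives equivalences
\[Z\simeq T\times F\qquad\text{and}\qquad Z'\simeq T\times_{\Q^\simeq}T.\]
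The first has a section given by the zero arrow, which is therefore its inverse. Since $\Y$ is closed under extensions, rotating $a\to\Sigma n$ to its fiber $e\to a$ defines a map $\rho\colon Z\to Z'$. Under the two equivalences, $\rho$ is the map in the statement. The last claim follows at once, and it remains to prove that $\rho$ is an equivalence. In case (S) this is clear, because rotation is an automorphism of $\Arr(\cL_\bullet)$.

In case (R), rotation identifies the arrows from $\cP$ to $\Sigma\cP$ with the full subcategory $\mathrm{Epi}(\cP)\subset\Arr(\cP)$ of surjections. We must show that
\[\tr(\mathrm{Epi}(\cP),\mathrm{Hom})\to\tr(\Arr(\cP),\mathrm{Hom})\]
is an inclusion of components whose image contains $Z'$. The target functor to $\cP$ is a cartesian fibration on $\mathrm{Epi}(\cP)$ and a cocartesian fibration on $\Arr(\cP)$. By Example \ref{ex:fibration}, we may check the claim on the fibers over a vertex $(z,f)$. There the map is $\tr(\E_0,H)\to\tr(\cP_{/z},H)$, where
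\[H(u\colon e\to z,\ u'\colon e'\to z)=\{g\colon e\to e'\mid u'g=fu\}\]
and $\E_j\subset\cP_{/z}$ consists of the maps $u$ with $\operatorname{im}f^j\subset\operatorname{im}u$.

Let $u'\in\E_{j+1}$. The presheaf $H(-,u')$ is given by maps over $z$ into the module $B=\{(p,q)\in z\oplus e'\mid fp=u'q\}$. Since $f^{j+1}$ lifts through $u'$, the map $f^j\colon z\to z$ lifts to $B$. Fix such a lift. For any $e\to B$, the category of factorizations $e\to e_1\to B$ with $e_1\in\E_j$ is then contracted by the natural maps
\[e_1\to e_1\oplus z\leftarrow e\oplus z.\]
So $H(-,u')$ is left Kan extended from $\E_j$. Lemma \ref{lem:coyoneda} gives $\tr(\E_j,H)\simeq\tr(\E_{j+1},H)$. Therefore $\tr(\E_0,H)\simeq\tr(\E_\infty,H)$, where $\E_\infty=\bigcup_j\E_j$.

In any simplex of the cyclic nerve of $(\cP_{/z},H)$ we have
\[\operatorname{im}u_0\subset\dots\subset\operatorname{im}u_n\qquad\text{and}\qquad f(\operatorname{im}u_n)\subset\operatorname{im}u_0.\]
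If one $u_i$ lies in $\E_\infty$, then all of them do. So $\tr(\E_\infty,H)$ is a union of components of $\tr(\cP_{/z},H)$. Finally, suppose that $u\colon(e,g)\to(z,f)$ is invertible in $\Q$. Its cokernel is finitely generated over $R$ and vanishes after inverting $f$. Thus a power of $f$ kills the cokernel, and $u\in\E_\infty$.
\end{proof}

\begin{prop}\label{prop:fiber}
The canonical map $F=|\N_\bullet(\Y)^\simeq|\to\Omega^\infty|K(\N_\bullet(\Y))|$ is an equivalence.
\end{prop}

\begin{proof}
Let $F_r=|S_r\N_\bullet(\Y)^\simeq|$, where $S_\bullet$ is Waldhausen's construction. Thus $F_0\simeq*$ and $F_1=F$. We claim that the map $F_r\to F_{r-1}\times F_1$, given by the first $r-1$ stages and the last quotient, is an equivalence.

Let $\C'=S_{r-1}\C$ be the $\infty$-category of chains $y_1\to\dots\to y_{r-1}$, with $M$ acting termwise. Its simplicial category of cycles is $S_{r-1}\cL_\bullet$. Let $\Y'=S_{r-1}\Y$, and let $\X'$ consist of the chains $0\to\dots\to0\to\Sigma^{-1}z$ with $z\in\Y$. Extending a chain by one step with quotient $z$ is the same as giving a map $\Sigma^{-1}z\to y_{r-1}$. Hence
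\[|S_r\cL_\bullet(\Y)^\simeq|\simeq T(\X',\Y').\]
Proposition \ref{prop:arrows} applies to $\Y'\subset\C'$ in both cases. It shows that the fibers of $T(\X',\Y')\to T(\X')\times T(\Y')$ are mapping spaces modulo nilpotent objects. These are contractible when the last quotient is nilpotent. Restricting to the components in which all terms are nilpotent proves the claim.

So $F_\bullet$ is a Segal monoid whose product on $\pi_0$ is the direct sum. It is a group by Proposition \ref{prop:torsor}, and thus $F\simeq\Omega|F_\bullet|$. Interchanging the two realizations gives
\[|F_\bullet|\simeq\big|\Omega^\infty\Sigma K(\N_\bullet(\Y))\big|\simeq\Omega^\infty\Sigma\big|K(\N_\bullet(\Y))\big|,\]
because $\Omega^\infty$ preserves realizations of connective spectra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Realize the square of simplicial $E_\infty$-monoids
\[\begin{tikzcd}
\cL_\bullet^\simeq\ar[r]\ar[d]&\Omega^\infty K(\cL_\bullet)\ar[d]\\
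\Q_\bullet^\simeq\ar[r]&\Omega^\infty K(\Q_\bullet).
\end{tikzcd}\]
By Lemma \ref{lem:constant} we obtain a square with the stated corners. By the localization theorem, the induced map on vertical fibers over $0$ is $F\to\Omega^\infty|K(\N_\bullet)|\simeq\Omega^\infty\Nil(\C,M)$. This is an equivalence by Proposition \ref{prop:fiber}.

Every object of $\Q$ is the image of some $a\in\cL$. Translation by $a$ identifies the fiber over $0$ with the fiber over $a$, compatibly on the two sides. On the left this is Proposition \ref{prop:torsor}, and on the right it holds because both spaces are groups. So the square is cartesian. The statements about mapping spaces follow from Proposition \ref{prop:corep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wagoner}]
By Theorem \ref{thm:main} and Lemma \ref{lem:laurent}, the fiber of $\tau$ is the part of $T(\Perf R)$ that lies over $SE(R)$. The image of $RS(R)\simeq T(\cP)$ in $\Q^\simeq$ is exactly $SE(R)$. By Proposition \ref{prop:torsor}, the map from $T(\cP)$ to the fiber of $\tau$ is a map of principal bundles over $SE(R)$, equivariant along $F(\cP)\to F(\Perf R)$.

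By Proposition \ref{prop:fiber} and Lemma \ref{lem:constant}, this map of groups is $\Omega^\infty\Nil(R)\to\Omega^\infty\Nil(\Perf R,U)$. It is an equivalence by Lemma \ref{lem:laurent}, so $RS(R)$ is the fiber of $\tau$. Since $SE(R)$ is an ordinary groupoid, the remaining statements follow from the long exact sequence of homotopy groups.
\end{proof}

\end{document}
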